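\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{cond}{Condition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{The block maxima method for every extreme value index:\\ limit laws of the PWM estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probability weighted moment (PWM) estimators are a standard tool for fitting an extreme value distribution to block maxima. Their limit law has been known only for an extreme value index $\gamma<1/2$, under second-order or moment conditions. We determine it for every real $\gamma$ under the first-order condition, for independent and for strongly mixing observations. The limit is normal for $\gamma<1/2$, normal at a slower rate for $\gamma=1/2$, and stable for $1/2<\gamma\le1$. For $\gamma>1$ the index estimator tends to $1$, and we find its rate and limit law. The only further assumption is a mild condition on the lower tail. For i.i.d.\ observations and $\gamma<1$ that condition is necessary and sufficient.

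We also show that, contrary to the accepted comparison, the block maxima estimator has a larger asymptotic variance than its peaks-over-threshold counterpart when $\gamma$ is close to $1/2$. It remains the more dispersed one for $1/2\le\gamma<1$.
\end{abstract}

\section{Introduction}

There are two classical ways to extract the tail from a series of observations. The \emph{block maxima} (BM) method cuts the series into $k$ blocks of size $m$ and fits an extreme value distribution to the $k$ maxima. The \emph{peaks-over-threshold} (POT) method fits a generalized Pareto distribution to the $k$ largest observations. In hydrology and climatology the BM fit is often made with the probability weighted moment (PWM) estimators of Hosking, Wallis and Wood (1985).

Block maxima follow an extreme value distribution only in the limit $m\to\infty$. Ferreira and de Haan (2015) took this into account and proved that the PWM estimators are asymptotically normal. They assumed i.i.d.\ observations, an extreme value index $\gamma<1/2$, a second-order condition, and a bound on the growth of $k$. Dombry and Ferreira (2019) gave the corresponding theorem for maximum likelihood. B\"ucher and Zanger (2023, Theorem 3.5) extended the PWM result to time series and to sliding blocks. They require $\gamma<1/2$, bounded moments of order $2+\nu$ of the normalized maxima, a bias condition, absence of ties, and rates for both $\alpha$- and $\beta$-mixing. B\"ucher and Staud (2024) obtained related results for U-statistics of block maxima, centred at their finite-$m$ values. Diebolt et al.\ (2008) reach larger values of $\gamma$ by changing the estimator. For the usual PWM estimators we know of no limit law with $\gamma\ge1/2$ in this framework.

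This paper covers the whole range of $\gamma$.
\begin{itemize}
\item We obtain the joint limit law of the three estimators for every $\gamma\in\R$ (Theorem \ref{th:est}). We use the first-order condition, one $\alpha$-mixing condition and a condition on the lower tail. There is no second-order or moment condition, and ties are allowed.
\item For i.i.d.\ observations and $\gamma<1$, the lower tail condition is necessary and sufficient (Theorem \ref{th:nec}). It holds for every distribution in the domain of attraction if and only if $\log k=O(m)$. It holds for all $k,m\to\infty$ if and only if the negative part of the observations has a finite moment of some positive order.
\item Under the second-order condition we compute the bias for all $\gamma<1$ (Theorem \ref{th:second}). The case $\gamma<1/2$ is the theorem of Ferreira and de Haan.
\end{itemize}
When the scale function is asymptotically a constant times $t^\gamma$, the results for the index estimator $\hat\gamma$ read as follows. Here $\gamma_n\to\gamma$ is a deterministic centring.
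\begin{center}
\begin{tabular}{llll}
\hline
index & statistic & order & limit law\\ \hline
$\gamma<1/2$ & $\hat\gamma-\gamma_n$ & $k^{-1/2}$ & normal\\
$\gamma=1/2$ & $\hat\gamma-\gamma_n$ & $(\log k/k)^{1/2}$ & normal\\
$1/2<\gamma<1$ & $\hat\gamma-\gamma_n$ & $k^{\gamma-1}$ & stable with index $1/\gamma$\\
$\gamma=1$ & $\hat\gamma-\gamma_n$ & $(\log k)^{-2}$ & stable with index $1$\\
$1<\gamma<2$ & $1-\hat\gamma$ & $k^{1-\gamma}$ & reciprocal of a stable variable\\
$\gamma=2$ & $1-\hat\gamma$ & $\log k/k$ & reciprocal of a stable variable\\
$\gamma>2$ & $1-\hat\gamma$ & $1/k$ & ratio of two Poisson series\\ \hline
\end{tabular}
\end{center}

Ferreira and de Haan also compared BM with POT numerically. They concluded that, for a common $k$, the BM version of $\hat\gamma$ has the smaller asymptotic variance for all $\gamma\in[-1,1/2)$; see also B\"ucher and Zhou (2021, Section 2.2). We show that this fails near $\gamma=1/2$. For $1/2\le\gamma<1$ the random errors of the two estimators are asymptotically proportional, and the BM error is the larger one.

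Our proofs work with the tail function of the block maxima instead of the quantile process, which is why no smoothness is needed. Several ingredients are known. The blocking argument is due to Leadbetter (1974), and the series form of stable limits to LePage, Woodroofe and Zinn (1981). That the extremes alone determine the limit of a heavy-tailed linear combination of order statistics is known for independent variables; see Cs\"org\H{o} and Mason (1986) and Barczyk, Janssen and Pauly (2011). Penultimate approximations for PWM estimators were studied in the POT setting by Diebolt, Guillou and Worms (2003).

Section \ref{sec:main} contains the conditions and the limit theorems, Section \ref{sec:pot} the comparison with POT, and Section \ref{sec:proofs} the proofs. We treat disjoint blocks only. Necessity of the lower tail condition is proved only for i.i.d.\ observations with $\gamma<1$.

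\section{The estimators and their properties}\label{sec:main}

Let $\tilde X_1,\tilde X_2,\dots$ be strictly stationary with marginal distribution function $F$. Put
\[
M_r=\max_{j\le r}\tilde X_j,\qquad X_i=\max_{(i-1)m<j\le im}\tilde X_j,\quad i=1,\dots,k,\qquad n=mk .
\]
Limits are taken along a sequence of pairs $(m,k)$ with $m\to\infty$ and $k\to\infty$. Write $h_\gamma(x)=(x^\gamma-1)/\gamma$ and $G_\gamma(x)=\exp\{-(1+\gamma x)^{-1/\gamma}\}$. Formulas are extended by continuity where necessary.

\begin{cond}[First-order condition]\label{c:first}
There are $\gamma\in\R$, a nondecreasing function $V$ and a positive measurable function $a$ such that
\[
\lim_{t\to\infty}\frac{V(tz)-V(t)}{a(t)}=h_\gamma(z),\quad z>0,\qquad
\lim_{r\to\infty}P\{M_r\le V(r)+a(r)x\}=G_\gamma(x),\quad x\in\R .
\]
\end{cond}

Let $\alpha(\ell)$ be the supremum of $|P(\mathcal A\cap\mathcal B)-P(\mathcal A)P(\mathcal B)|$ over $j\ge1$, $\mathcal A\in\sigma(\tilde X_i:i\le j)$ and $\mathcal B\in\sigma(\tilde X_i:i\ge j+\ell)$.

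\begin{cond}[Mixing]\label{c:mix}
There are integers $1\le\ell=o(m)$ with $k\alpha(\ell)\to0$.
\end{cond}

For i.i.d.\ observations we take $V=(-1/\log F)^{\leftarrow}$ and $\ell=1$. Then Condition \ref{c:first} says that $F$ is in the domain of attraction of $G_\gamma$, and Condition \ref{c:mix} is void. In general put $a_m=a(m)$, $b_m=V(m)$ and $Y_i=(X_i-b_m)/a_m$.

Let $X_{1,k}\le\dots\le X_{k,k}$ be the ordered maxima, and let
\[
\beta_r=\frac1k\sum_{i=1}^k\frac{(i-1)\cdots(i-r)}{(k-1)\cdots(k-r)}X_{i,k},\qquad r=0,1,2 .
\]
The PWM estimators $\hat\gamma<1$, $\hat a>0$ and $\hat b$ solve
\begin{equation}\label{eq:pwm}
r\beta_{r-1}=\hat b+\hat a\,\frac{r^{\hat\gamma}\Gamma(1-\hat\gamma)-1}{\hat\gamma},\qquad r=1,2,3 .
\end{equation}
We write $\hat\theta=(\hat\gamma,\hat a/a_m,(\hat b-b_m)/a_m)$ and $\theta=(\gamma,1,0)$.

The statistic $r\beta_{r-1}$ is the average, over all subsets of size $r$, of the largest $X_i$ in the subset. It is more convenient to use the smallest, because then only one statistic depends on $X_{k,k}$. Put
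\[
L_r=\binom kr^{-1}\sum_{i_1<\dots<i_r}\min(Y_{i_1},\dots,Y_{i_r}),\qquad L=(L_1,L_2,L_3).
\]
Let $e_r(\xi)$ be the mean of the minimum of $r$ independent variables with law $G_\xi$. It is finite and smooth for $\xi<r$. Explicitly, $e_r(\xi)=\{f_r(\xi)\Gamma(1-\xi)-1\}/\xi$ with $f_1=1$, $f_2=2-2^\xi$ and $f_3=3-3\cdot2^\xi+3^\xi$. By inclusion--exclusion, \eqref{eq:pwm} is equivalent to
\[
L=\Phi(\hat\theta),\qquad\text{where }\ \Phi(\xi,a,b)=\bigl(b+a\,e_r(\xi)\bigr)_{r=1,2,3}.
\]
Let $g(\xi)=(3^\xi-1)/(2^\xi-1)$, which has a positive derivative. Let $D(\xi)=e_2(\xi)-e_3(\xi)$, which is positive for $\xi<2$. Then $\Phi$ is a diffeomorphism from $\{\xi<1,a>0\}$ onto $\{0<x_2-x_3<x_1-x_2\}$, with inverse given by
\begin{equation}\label{eq:inv}
g(\xi)=2-\frac{x_2-x_3}{x_1-x_2},\qquad a=\frac{x_2-x_3}{D(\xi)},\qquad b=x_2-a\,e_2(\xi).
\end{equation}
Note that $g(1)=2$ and $g'(1)=D(1)=\log(27/16)$. For $\gamma<1$, let $J$ be the Jacobian matrix of $\Phi$ at $\theta$. Its rows are $(e_r'(\gamma),e_r(\gamma),1)$.

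The rates depend on the scale function through
\[
w(z)=\frac{a(mz)}{a(m)},\qquad I_r=\int_1^k\Bigl(\frac{w(z)^{1/\gamma}}{z}\Bigr)^r\frac{dz}z\quad(\gamma>0,\ r=1,2).
\]
If $a(t)$ is asymptotically a constant times $t^\gamma$, then $w(k)\sim k^\gamma$ and $I_r\sim\log k$. Define
\[
\eps_n=\begin{cases}k^{-1/2},&\gamma<1/2,\\ (I_1/k)^{1/2},&\gamma=1/2,\\ w(k)/k,&1/2<\gamma<1,\\ w(k)/(kI_1^2),&\gamma=1,\\ 1,&\gamma>1,\end{cases}
\qquad B=k\eps_n,\qquad T=\begin{cases}B,&\gamma<1,\\ w(k),&\gamma\ge1.\end{cases}
\]
Lemma \ref{l:tail} below shows that $\eps_n\to0$ for $\gamma\le1$, and that $\sqrt k\,\eps_n\to\infty$ for $\gamma\ge1/2$. In particular $\sqrt k\le B\le k$ eventually.

\begin{cond}[Lower tail]\label{c:low}
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\int_K^B\Bigl(1+\frac{kx}{B^2}\Bigr)P(Y_1\le-x)\,dx=0 .
\]
\end{cond}

This holds if the squares of the negative parts of $Y_1$ are uniformly integrable. In most situations it is automatic.

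\begin{prop}\label{p:low}
Under Conditions \ref{c:first} and \ref{c:mix}, each of the following implies Condition \ref{c:low}:
\begin{enumerate}
\item $\ell\log k=o(m)$;
\item the observations are i.i.d.\ and $\log k=O(m)$;
\item the observations are i.i.d.\ and $E\max(-\tilde X_1,0)^\delta<\infty$ for some $\delta>0$.
\end{enumerate}
\end{prop}

\subsection{Asymptotic distributions}

The first-order condition gives no rate of convergence to $G_\gamma$, so we centre at the quantities that belong to the actual block size. Let $Y^*=\max\{-B,\min(Y_1,T)\}$. Let $\mu_r$ be the mean of the minimum of $r$ independent copies of $Y^*$, and let $\mu=(\mu_1,\mu_2,\mu_3)$. For $\gamma\le1$ put $\theta_n=\Phi^{-1}(\mu)$, and call its first coordinate $\gamma_n$. Thus $\theta_n$ is the parameter of the extreme value distribution that has the same first three PWMs as $Y^*$.

The limit variables are the following. For $\gamma<1/2$, with $\mathcal E$ a Brownian bridge, $W=(W_1,W_2,W_3)$ is the centred normal vector
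\[
W_r=r\int_\R\{1-G_\gamma(x)\}^{r-1}\mathcal E(G_\gamma(x))\,dx .
\]
Let $S_{1/2}$ be $N(0,4)$. For $1/2<\gamma\le1$, let $S_\gamma$ be the stable variable of index $1/\gamma$ with
\[
\log Ee^{itS_\gamma}=\int_0^\infty\{e^{ity}-1-it\min(y,1)\}\,\nu(dy),\qquad \nu(y,\infty)=(\gamma y)^{-1/\gamma}.
\]
For $1/2\le\gamma<1$ put $W=(S_\gamma,0,0)$. For $\gamma>1$, let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process, put $R_1=\gamma^{-1}\sum_j\Gamma_j^{-\gamma}$, and define
\[
(d_n,\ R_2,\ \eta_\gamma)=\begin{cases}\bigl(D(\gamma),\ 1,\ e_2(\gamma)/D(\gamma)\bigr),&1<\gamma<2,\\
(I_2,\ 1,\ 1),&\gamma=2,\\
\bigl(w(k)/k^2,\ 2\gamma^{-1}\sum_j(j-1)\Gamma_j^{-\gamma},\ 1\bigr),&\gamma>2.\end{cases}
\]

\begin{theo}\label{th:mom}
Assume Conditions \ref{c:first}--\ref{c:low}.
\begin{enumerate}
\item If $\gamma<1$, then $\mu\to\Phi(\theta)$ and $(L-\mu)/\eps_n\to^dW$.
\item If $\gamma=1$, then $\mu_1\sim I_1$ and $(L_1-\mu_1)/(I_1^2\eps_n)\to^dS_1$. For $r=2,3$, $\mu_r\to e_r(1)$ and $L_r-\mu_r=o_P(\eps_n)$.
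\item If $\gamma>1$, then $\bigl(kL_1/w(k),\,(L_2-L_3)/d_n,\,L_2/d_n\bigr)\to^d(R_1,R_2,\eta_\gamma R_2)$.
\end{enumerate}
\end{theo}

Our main result follows. It uses the constants $c_1=1$ and
\[
c_\gamma=\frac{\gamma\{2-g(\gamma)\}}{(2^\gamma-1)\Gamma(1-\gamma)g'(\gamma)}\quad(\gamma<1),\qquad
u_\gamma=-\frac{D'(\gamma)}{D(\gamma)},\qquad v_\gamma=-e_2'(\gamma)-u_\gamma e_2(\gamma).
\]

\begin{theo}\label{th:est}
Assume Conditions \ref{c:first}--\ref{c:low}. The PWM estimators exist with probability tending to one. If $\gamma\le1$, then $\theta_n$ exists for large $n$ and $\theta_n\to\theta$.
\begin{enumerate}
\item If $\gamma<1/2$, then $\sqrt k\,(\hat\theta-\theta_n)\to^dJ^{-1}W$.
\item If $1/2\le\gamma\le1$, then
\[
(\hat\theta-\theta_n)/\eps_n\to^dc_\gamma S_\gamma\,(1,u_\gamma,v_\gamma).
\]
For $\gamma<1$ this limit equals $J^{-1}W$. For $\gamma=1$ we also have $I_1(1-\hat\gamma)\to^P1$.
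\item If $\gamma>1$, then $\hat\gamma\to^P1$ and
\[
\Bigl(\frac{w(k)}{kd_n}(1-\hat\gamma),\ \frac{\hat a}{a_md_n},\ \frac{\hat b-b_m}{a_md_n}\Bigr)\to^d
\frac{R_2}{D(1)}\Bigl(\frac1{R_1},\ 1,\ \eta_\gamma D(1)-e_2(1)\Bigr).
\]
\end{enumerate}
\end{theo}

\begin{rem}
The estimators are therefore consistent exactly when $\gamma\le1$, and they fluctuate at the rate $k^{-1/2}$ exactly when $\gamma<1/2$. The assumptions of B\"ucher and Zanger (2023) imply Conditions \ref{c:first}--\ref{c:low}. Under their moment assumption the truncation changes $\mu$ by $o(k^{-1/2})$. Hence part 1 contains their theorem for disjoint blocks of a stationary series.
\end{rem}

For independent observations, Condition \ref{c:low} cannot be weakened.

\begin{theo}\label{th:nec}
Let the observations be i.i.d., with $F$ in the domain of attraction of $G_\gamma$ and $\gamma<1$.
\begin{enumerate}
\item There are constants $\theta_n'\to\theta$ with $(\hat\theta-\theta_n')/\eps_n\to^dJ^{-1}W$ if and only if Condition \ref{c:low} holds. In particular, for $\mathbf b\in\R^3$,
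\[
(\hat\theta-\theta)/\eps_n\to^dJ^{-1}W+\mathbf b
\]
if and only if Condition \ref{c:low} holds and $(\theta_n-\theta)/\eps_n\to\mathbf b$.
\item For given $F$, Condition \ref{c:low} holds along every sequence $(m,k)$ if and only if $E\max(-\tilde X_1,0)^\delta<\infty$ for some $\delta>0$. For a given sequence $(m,k)$, it holds for every $F$ in the domain of attraction of $G_\gamma$ if and only if $\log k=O(m)$.
\end{enumerate}
\end{theo}

\subsection{Bias and high quantile estimation}

In this subsection the observations are i.i.d. The usual second-order condition asks for $\rho\le0$ and a function $A(t)\to0$ of constant sign such that
\begin{equation}\label{eq:so}
\lim_{t\to\infty}\frac1{A(t)}\Bigl(\frac{V(tz)-V(t)}{a(t)}-h_\gamma(z)\Bigr)=\frac{h_{\gamma+\rho}(z)-h_\gamma(z)}\rho,\qquad z>0 .
\end{equation}
Let $\eps_n^0$ be $k^{-1/2}$, $(\log k/k)^{1/2}$ or $k^{\gamma-1}$ according as $\gamma<1/2$, $\gamma=1/2$ or $1/2<\gamma<1$.

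\begin{theo}\label{th:second}
Assume \eqref{eq:so} with $\gamma<1$, and let $A(m)/\eps_n^0\to\lambda\in\R$. Then Condition \ref{c:low} holds, $\eps_n\sim\eps_n^0$, and
\[
(\hat\theta-\theta)/\eps_n^0\to^dJ^{-1}(W-EW+\lambda H),\qquad H_r=\{e_r(\gamma+\rho)-e_r(\gamma)\}/\rho .
\]
\end{theo}

Condition \eqref{eq:so} is far from necessary, even for a centred normal limit with $k$ almost as large as $n$.

\begin{ex}\label{ex:osc}
Let $\gamma<1/2$, $\omega>0$ and $V(t)=\int_1^ts^{\gamma-1}\{1+\frac12\cos(\omega\log^2s)\}\,ds$. The first-order condition holds with $a(t)=t^\gamma$ and an error of order $1/\log t$, and \eqref{eq:so} fails. Nevertheless $\sqrt k(\hat\gamma-\gamma)$ has a centred normal limit whenever $k=o(m^{\pi\omega})$.
\end{ex}

Next consider the high quantile $x_n=F^\leftarrow(1-t_n)=V(mz_n)$, where $z_n=-1/\{m\log(1-t_n)\}$. We estimate it by $\hat x_n=\hat b+\hat a\,h_{\hat\gamma}(z_n)$.

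\begin{theo}\label{th:quant}
Assume the conditions of Theorem \ref{th:second} with $0<\gamma<1$ and $\rho<0$. If $z_n\to\infty$ at any speed, then
\[
\frac{\log(\hat x_n/x_n)}{\eps_n^0\log z_n}-\frac{\hat\gamma-\gamma}{\eps_n^0}\to^P0 .
\]
\end{theo}

\section{Comparison of the BM and POT methods}\label{sec:pot}

Let the observations be i.i.d., with order statistics $\tilde X_{1,n}\le\dots\le\tilde X_{n,n}$. The POT estimator of Hosking and Wallis (1987), for the same $k$, is $\hat\gamma^{\rm POT}=1-2Q_n/(P_n-2Q_n)$, where
\[
P_n=\frac1k\sum_{i=0}^{k-1}(\tilde X_{n-i,n}-\tilde X_{n-k,n}),\qquad
Q_n=\frac1k\sum_{i=0}^{k-1}\frac ik(\tilde X_{n-i,n}-\tilde X_{n-k,n}).
\]
For $\gamma<1/2$ its asymptotic variance is
\[
\sigma^2_{\rm POT}(\gamma)=\frac{(1-\gamma)(2-\gamma)^2(1-\gamma+2\gamma^2)}{(1-2\gamma)(3-2\gamma)};
\]
see de Haan and Ferreira (2006, Theorem 3.6.1). Let $\sigma^2_{\rm BM}(\gamma)$ be the variance of the first coordinate of $J^{-1}W$, and put
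\[
\kappa(\gamma)=\frac{c_\gamma}{(1-\gamma)^2(2-\gamma)} .
\]

\begin{theo}\label{th:pot}
We have $\kappa(\gamma)>1$ for $1/2\le\gamma<1$. Moreover:
\begin{enumerate}
\item As $\gamma\uparrow1/2$, $\sigma^2_{\rm BM}(\gamma)/\sigma^2_{\rm POT}(\gamma)\to\kappa(1/2)^2\approx1.055$.
\item Under the conditions of Theorem \ref{th:second} with $1/2\le\gamma<1$, there are constants $\gamma_n'\to\gamma$ such that
\[
\hat\gamma-\gamma_n=\kappa(\gamma)\,(\hat\gamma^{\rm POT}-\gamma_n')+o_P(\eps_n).
\]
\end{enumerate}
\end{theo}

So the variance advantage of the BM method ends before $\gamma$ reaches $1/2$. From $1/2$ on, both estimators are driven by the same few largest observations, and the BM estimator reacts to them slightly more strongly.

\section{Proofs}\label{sec:proofs}

Throughout, $c$ denotes a constant that may change from line to line, and inequalities are meant for large $n$. Put $v(z)=\{V(mz)-V(m)\}/a_m$. We use the following consequences of the first limit in Condition \ref{c:first} (de Haan and Ferreira, 2006, Appendix B). The function $a$ is regularly varying with index $\gamma$, and $V(t)\sim a(t)/\gamma$ if $\gamma>0$. For $\delta>0$ and $z\ge1$, Potter's inequalities give
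\[
c^{-1}z^{\gamma-\delta}\le w(z)\le cz^{\gamma+\delta},\qquad v(z)\le cz^{\max(\gamma,0)+\delta}.
\]
Also $-v(r/m)\le c(m/r)^{|\gamma|+1}$ for $r_0\le r\le m$, with $r_0$ fixed and large.

Let $p(x)=P(Y_1>x)$ and $\hat p(x)=k^{-1}\sum_i1\{Y_i>x\}$, and put $\pi_r(u)=\prod_{j=0}^{r-1}(ku-j)/(k-j)$. For $r\le3$ and $0\le u\le1$,
\begin{equation}\label{eq:pi}
|\pi_r(u)-u^r|\le c\,u(1-u)/k ,
\end{equation}
because the difference is a polynomial with coefficients $O(1/k)$ that vanishes at $0$ and $1$. The fraction of $r$-subsets with minimum above $x$ is $\pi_r(\hat p(x))$. Hence $L_r=L_r^+-L_r^-$ and $\mu_r=\mu_r^+-\mu_r^-$, where
\[
L_r^+=\int_0^\infty\pi_r(\hat p),\quad L_r^-=\int_{-\infty}^0\{1-\pi_r(\hat p)\},\quad
\mu_r^+=\int_0^Tp^r,\quad\mu_r^-=\int_{-B}^0(1-p^r).
\]
Let $Y_i'$ and $Y_i^\circ$ be the maxima of the first $m-\ell$ and of the last $\ell$ observations of block $i$, normalized like $Y_i$. Then $Y_i=\max(Y_i',Y_i^\circ)$. Put $p^\circ(x)=P(Y_1^\circ>x)\le p(x)$.

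We begin with four lemmas. They assume Conditions \ref{c:first} and \ref{c:mix} only.

\begin{lem}\label{l:tail}
Fix $C\ge1$ and $\delta>0$.
\begin{enumerate}
\item $P(Y_1\ne Y_1')\to0$.
\item If $\max(\gamma,0)<\eta<1/2$, then $p(x)\le cx^{-1/\eta}$ for $1\le x\le k^\eta$, and $kp(k^\eta)\to0$.
\item Let $\gamma>0$. If $z\to\infty$ with $z=O(k)$, and $y>0$ is fixed, then $zp(yw(z))\to(\gamma y)^{-1/\gamma}$ and $zp^\circ(yw(z))\to0$. Moreover,
\begin{align}
c^{-1}(x'/x)^{-1/\gamma-\delta}\le p(x')/p(x)&\le c\,(x'/x)^{-1/\gamma+\delta},&&1\le x\le x'\le Cw(k),\label{eq:potter}\\
kp(yw(k))&\le c\,y^{-1/\gamma-\delta},&&0<y\le C.\label{eq:dom}
\end{align}
\item Let $\gamma>0$ and $r=1,2$. Then $I_r\to\infty$, $I_r=k^{o(1)}$, $(w(k)^{1/\gamma}/k)^r=o(I_r)$, and
\[
\int_0^{Cw(k)}x^{r/\gamma-1}p(x)^r\,dx\sim\gamma^{1-r/\gamma}I_r .
\]
With $p^\circ$ in place of $p$, the integral is $o(I_r)$.
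\end{enumerate}
For i.i.d.\ observations, the upper limits on $x$ in part 2 and on $x'$ in \eqref{eq:potter} can be dropped.
\end{lem}

\begin{proof}
Let $1\le j=O(k)$ be integers, and let $u$ be levels with $P(M_{jm}\le u)\to e^{-\tau}\in(0,1)$. Put $q_s=P(M_s>u)$. For fixed $N$, the first $jm$ observations eventually contain $Nj$ stretches of length $\ell$ separated by gaps of length $\ell$. Hence
\[
e^{-\tau}+o(1)\le(1-q_\ell)^{Nj}+Nj\alpha(\ell).
\]
Since $N$ is arbitrary, $jq_\ell\to0$. Removing the last $\ell$ observations of each block gives
\[
|P(M_{jm}\le u)-(1-q_{m-\ell})^j|\le jq_\ell+j\alpha(\ell)\to0 .
\]
Also $0\le q_m-q_{m-\ell}\le q_\ell$. Therefore
\begin{equation}\label{eq:lead}
jq_\ell\to0,\qquad\text{and}\qquad jq_m\to\tau\ \text{ if }j\to\infty .
\end{equation}
For i.i.d.\ observations the restriction $j=O(k)$ is not needed. This will give the last assertion.

1. Take $j=1$ and $u=b_m+a_mx$, with $0<G_\gamma(x)<1$. Then $P(Y_1\ne Y_1')\le p^\circ(x)+1-p(x)\to G_\gamma(x)$, which can be made arbitrarily small.

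2. Let $x\to\infty$ with $x\le k^\eta$. Take $j=\lceil Nx^{1/\eta}\rceil$ and $u=V(jm)$. Eventually $v(j)\le x$, so \eqref{eq:lead} gives $\limsup x^{1/\eta}p(x)\le1/N$. Thus $x^{1/\eta}p(x)\to0$ along every such sequence, which proves both claims.

3. Take $j=\lfloor z\rfloor$ and $u=b_m+a_myw(z)$. Then $u\sim\gamma yV(jm)$, so $\tau=(\gamma y)^{-1/\gamma}$, and \eqref{eq:lead} gives the two limits.

For the rest of the proof we may replace $a$, in the definition of $w$, by an asymptotically equivalent smooth increasing function with $ta'(t)/a(t)\to\gamma$. This changes $w$ by a factor $1+o(1)$, uniformly on $[1,\infty)$. Every sequence $x\to\infty$ with $x=O(w(k))$ is then of the form $w(z)$ with $z\to\infty$ and $z=O(k)$. So $p(2x)/p(x)\to2^{-1/\gamma}$ along every such sequence. On bounded sets $p$ is bounded away from zero. Iteration and monotonicity now give \eqref{eq:potter}. Inequality \eqref{eq:dom} follows from \eqref{eq:potter} and $kp(w(k))=O(1)$; when $yw(k)<1$, use $p\le1\le c\,p(1)$.

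4. Potter's inequalities give $I_r=k^{o(1)}$. The intervals $[1,N]$ and $[k/N,k]$ contribute to $I_r$ amounts asymptotic to $\log N$ and to $(w(k)^{1/\gamma}/k)^r\log N$. Since $N$ is arbitrary, the other two claims on $I_r$ follow.

In the integral, substitute $x=w(z)/\gamma$. Then $dx/x=\{\gamma+o(1)\}\,dz/z$. By part 3, $zp(x)\to1$ and $zp^\circ(x)\to0$ uniformly for $N\le z\le k$, as $n\to\infty$ and then $N\to\infty$. The range $x\le w(N)/\gamma$ contributes $O(1)$. The range between $w(k)/\gamma$ and $Cw(k)$ contributes $O((w(k)^{1/\gamma}/k)^r)$. Both are $o(I_r)$.
\end{proof}

\begin{lem}\label{l:mix}
\begin{enumerate}
\item Let $\xi_i$ be one bounded function applied to block $i$, and let $\mathcal F_i$ be generated by the first $i$ blocks (trivial for $i\le0$). Put
\[
U=\frac1k\sum_i\{\xi_i-E(\xi_i\mid\mathcal F_{i-2})\},\qquad U'=\frac1k\sum_i\{E(\xi_i\mid\mathcal F_{i-2})-E\xi_1\}.
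\]
Then $EU^2\le3\Var(\xi_1)/k$ and $E|U'|\le4\alpha(\ell)\|\xi_1\|_\infty$.
\item Let $f_n$ be uniformly bounded functions with $kE\{f_n(Y_1)-f_n(Y_1')\}^2\to0$. Then the characteristic function of $\sum_i\{f_n(Y_i)-Ef_n(Y_1)\}$ changes by $o(1)$ if the $Y_i$ are replaced by independent copies.
\end{enumerate}
\end{lem}

\begin{proof}
1. The summands of $U$ have variance at most $\Var\xi_1$ and are orthogonal at lags two or more. The mean absolute value of a summand of $U'$ is the covariance of $\xi_i$ with an $\mathcal F_{i-2}$-measurable sign. This is at most $4\alpha(\ell)\|\xi_1\|_\infty$ by the covariance inequality for bounded variables.

2. By part 1, replacing $Y_i$ by $Y_i'$ changes the centred sum by $o_P(1)$. The same is true for independent copies. The $Y_i'$ are separated by gaps of length $\ell$, so the covariance inequality factorizes the characteristic function with an error at most $16k\alpha(\ell)$.
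\end{proof}

\begin{lem}\label{l:sum}
Let $1/2\le\gamma\le1$. Then $k(L_1^+-\mu_1^+)/T\to^dS_\gamma$. Moreover $kT^{-2}\Var\{\max(Y^*,0)\}$ tends to $4$ if $\gamma=1/2$, and to $\int\min(y^2,1)\,\nu(dy)$ if $\gamma>1/2$.
\end{lem}

\begin{proof}
Let $f_n(x)=\min\{\max(x,0)/T,C\}$ with $C\ge1$. Then $0\le f_n(Y_1)-f_n(Y_1')\le f_n(Y_1^\circ)$.

Let $\gamma=1/2$, so that $T^2=kI_1$, and take $C=1$. By Lemma \ref{l:tail}.4, $w(k)=o(T)$. Hence $kp(yT)\to0$ for every $y>0$. For fixed $N$,
\[
\int_{Nw(k)}^T2xp(x)\,dx\le I_1\,kp(Nw(k))\sim4I_1/N^2 .
\]
With Lemma \ref{l:tail}.4, this gives $kEf_n(Y_1)^2\to4$ and $kEf_n(Y_1^\circ)^2\to0$. By \eqref{eq:potter}, $\int_0^Tp\le c+Tp(w(k))=O(1)$, so $k\{Ef_n(Y_1)\}^2\to0$. Lindeberg's condition holds because $f_n\le1$ and $kp(yT)\to0$. Lemma \ref{l:mix}.2 and $P(\max_iY_i>T)\to0$ finish this case.

Let $\gamma>1/2$, so that $T=w(k)$. Use \eqref{eq:dom} with $1/\gamma+\delta<2$. Dominated convergence gives
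\begin{gather*}
kEf_n(Y_1^\circ)^2=\int_0^C2y\,kp^\circ(yT)\,dy\to0,\qquad \sqrt k\,Ef_n(Y_1)=\int_0^C\sqrt k\,p(yT)\,dy\to0,\\
kE\{e^{itf_n(Y_1)}-1-itf_n(Y_1)\}\to\int_0^Cit(e^{ity}-1)\,\nu(y,\infty)\,dy .
\end{gather*}
In the second integral the integrand is at most $\{kp(yT)\}^{1/2}$. Also $kEf_n(Y_1)-k\mu_1^+/T\to\int_1^C\nu(y,\infty)\,dy$. By Lemma \ref{l:mix}.2, $\sum_if_n(Y_i)-k\mu_1^+/T$ converges to the law with log characteristic function
\[
\int\{e^{it\min(y,C)}-1-it\min(y,1)\}\,\nu(dy).
\]
The sum $\sum_if_n(Y_i)$ equals $kL_1^+/T$ except with probability at most $kp(CT)\to(\gamma C)^{-1/\gamma}$. Now let $C\to\infty$. The variance limit follows by dominated convergence with $C=1$.
\end{proof}

\begin{lem}\label{l:higher}
Let $\gamma\ge1/2$. Let $\Delta_n$ be $1/k$, $k^{-2/3}$ or $T/k^2$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. Then, for $r=2,3$,
\[
L_r^+-\mu_r^+=O_P\bigl(\Delta_n+(\Delta_n\mu_2^+)^{1/2}\bigr).
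\]
\end{lem}

\begin{proof}
Fix $C\ge1$ and put $x^*=Cw(k)$. Cover $[0,x^*]$ by the intervals $\mathcal I=[0,1]$ and $\mathcal I=[2^j,2^{j+1}]$, $1\le2^j\le x^*$. A subscript $\mathcal I$ denotes the value at the left end point. Let $\Sigma=\sum_{\mathcal I}(|\mathcal I|p_{\mathcal I})^{1/2}$. By \eqref{eq:potter} and \eqref{eq:dom}, $\Sigma^2$ is $O(1)$, $k^{o(1)}$ or $O(T/k)$ in the three cases. So $\Sigma^2/k=O(\Delta_n)$.

Write $\hat p(x)-p(x)=U(x)+U'(x)$ as in Lemma \ref{l:mix}.1. Then $E\int_{\mathcal I}U^2\le3|\mathcal I|p_{\mathcal I}/k$. With regular conditional distributions, $\bar p=p+U'$ is nonnegative and nonincreasing, and has mean $p$. Hence $|U'|\le\bar p_{\mathcal I}+p_{\mathcal I}$ on $\mathcal I$, and the Cauchy--Schwarz inequality gives
\[
E\Bigl(\int_{\mathcal I}U'^2\Bigr)^{1/2}\le\Bigl(2p_{\mathcal I}\,E\int_{\mathcal I}|U'|\Bigr)^{1/2}\le\{8\alpha(\ell)|\mathcal I|p_{\mathcal I}\}^{1/2}.
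\]
Summing over $\mathcal I$, we get $E\{\int_0^{x^*}(\hat p-p)^2\}^{1/2}\le c\Sigma/\sqrt k$. Thus $\int_0^{x^*}(\hat p-p)^2=O_P(\Delta_n)$.

By \eqref{eq:pi}, for $r=2,3$,
\[
|\pi_r(\hat p)-p^r|\le c\{\hat p/k+(\hat p-p)^2+p|\hat p-p|\}.
\]
Integrate over $[0,x^*]$. Use $\int_0^{x^*}p\le\Sigma^2$ for the first term and the Cauchy--Schwarz inequality for the last. Between $T$ and $x^*$ we have $p=O(1/k)$. So replacing $x^*$ by $T$ in $\int p^r$ costs $O(T/k^2)$, which is both $O(\Delta_n)$ and $O(\mu_2^+)$. This proves the bound on the event $\max_iY_i\le x^*$. The complement has probability at most $kp(x^*)\to(\gamma C)^{-1/\gamma}$, and $C$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
Since $\sqrt k\le B\le k$, it suffices to show that
\begin{equation}\label{eq:suff}
P(Y_1\le-x)\le cx^{-3}+o(1/k)\qquad\text{uniformly in }x\ge1 .
\end{equation}
Put $b=|\gamma|+1$. Enlarge $r_0$ so that $P\{M_r\le V(r)\}\le1/2$ for $r\ge r_0$. Let $j^*=\lfloor m/\{2\max(r_0,\ell)\}\rfloor$.

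For $1\le j\le j^*$, a block contains $j$ stretches of length $r=\lfloor m/(2j)\rfloor$ separated by gaps of length $r\ge\ell$. By induction on the number of stretches, $P\{X_1\le V(r)\}\le2^{-j}+2\alpha(\ell)$. Since $v(r/m)\ge-c(4j)^b$, we may take $j$ of order $\min(x^{1/b},j^*)$ and obtain
\[
P(Y_1\le-x)\le cx^{-3}+2^{-j^*}+2\alpha(\ell),\qquad x\ge1 .
\]
In case 1 we have $j^*/\log k\to\infty$, and \eqref{eq:suff} follows.

For i.i.d.\ observations, $j^*$ is of order $m$, so $P(Y_1\le-x)\le cx^{-3}$ for $x\le m^{4b+2}$. For larger $x$, the bounds $a_m\ge m^{-b}$ and $|b_m|\le m^b$ give $P(Y_1\le-x)\le F(-\sqrt x)^m$. In case 2 this is at most $F(-m)^m=o(1/k)$, because $F(-m)\to0$. In case 3 it is at most $x^{-m\delta/4}\le x^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mom}]
\emph{The centring.} We have $p\to1-G_\gamma$ pointwise. By Condition \ref{c:low}, $\mu_r^-\to\int_{-\infty}^0\{1-(1-G_\gamma)^r\}$. If $\gamma<1/2$, Lemma \ref{l:tail}.2 gives $kp(T)\to0$ and
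\begin{equation}\label{eq:ui}
\lim_{K\to\infty}\limsup_{n\to\infty}\int_K^Txp(x)\,dx=0 ,
\end{equation}
since the range $k^\eta\le x\le T=\sqrt k$ contributes at most $kp(k^\eta)$. If $1/2\le\gamma<r$, use \eqref{eq:potter}; for $\gamma=1/2$, note also that $\int_{w(k)}^Tp=O(T/k)\to0$. In both cases $\mu_r^+\to\int_0^\infty(1-G_\gamma)^r$. Hence $\mu_r\to e_r(\gamma)$ whenever $\gamma<r$. By Lemma \ref{l:tail}.4, $\mu_1\sim I_1$ if $\gamma=1$, and $\mu_2\sim I_2$ if $\gamma=2$.

\emph{The negative half-line.} Condition \ref{c:low} implies $kP(Y_1\le-B)\to0$. So, with probability tending to one, all $Y_i$ exceed $-B$. By \eqref{eq:pi} and Lemma \ref{l:mix}.1,
\begin{equation}\label{eq:lin}
E\bigl|\pi_r(\hat p)-p^r-rp^{r-1}(\hat p-p)\bigr|\le c\{p(1-p)/k+\alpha(\ell)\}.
\end{equation}
The integral of the right side over $[-B,0]$ is $O(1/k)+o(B/k)=o(\eps_n)$. Therefore
\[
L_r^--\mu_r^-=-\int_{-B}^0rp^{r-1}(\hat p-p)+o_P(\eps_n).
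\]
Apply Lemma \ref{l:mix}.1 to $\xi_i=\int_{-B}^{-K}p(x)^{r-1}1\{Y_i\le x\}\,dx$. It is bounded by $B$, and $E\xi_1^2\le2\int_K^BxP(Y_1\le-x)\,dx$. Hence
\begin{equation}\label{eq:lowpart}
\frac1{\eps_n}E\Bigl|\int_{-B}^{-K}p^{r-1}(\hat p-p)\Bigr|\le\Bigl(\frac{6k}{B^2}\int_K^BxP(Y_1\le-x)\,dx\Bigr)^{1/2}+4k\alpha(\ell).
\end{equation}
The right side vanishes as $n\to\infty$ and then $K\to\infty$. Lemma \ref{l:mix}.1 also gives $\sup_xE|\hat p(x)-p(x)|=O(k^{-1/2})$, so the integral over $[-K,0]$ is $O_P(k^{-1/2})$. Consequently
\begin{equation}\label{eq:neg}
L_r^--\mu_r^-=o_P(\eps_n)\qquad\text{if }\gamma\ge1/2 .
\end{equation}

\emph{The case $\gamma<1/2$.} With probability tending to one, no $Y_i$ exceeds $T$. Using \eqref{eq:lin} on $[0,T]$ as well, we get
\[
\sqrt k\,(L_r-\mu_r)=\sqrt k\int_{-B}^Trp^{r-1}(\hat p-p)+o_P(1).
\]
The range $|x|>K$ is negligible as $n\to\infty$ and then $K\to\infty$. This follows from \eqref{eq:lowpart} and from its analogue on $[K,T]$, which uses \eqref{eq:ui}.

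On $[-K,K]$ we may replace $p^{r-1}$ by $(1-G_\gamma)^{r-1}$, with an error $o_P(1)$. Any linear combination of the three resulting integrals has the form $k^{-1/2}\sum_i\{f(Y_i)-Ef(Y_1)\}$, with $f$ fixed, bounded and continuous. By Lemmas \ref{l:tail}.1 and \ref{l:mix}.2 and Lindeberg's theorem, the three integrals converge jointly to $r\int_{-K}^K(1-G_\gamma)^{r-1}\mathcal E(G_\gamma)$. As $K\to\infty$ these converge in mean square to $W_r$, because $G_\gamma$ has a finite variance.

\emph{The case $1/2\le\gamma\le1$.} Lemma \ref{l:higher} gives $L_r^+-\mu_r^+=o_P(\eps_n)$ for $r=2,3$. Indeed, the error is $O_P(k^{-1/2})$ for $\gamma<1$, and it is $O_P(k^{-1/3})$ for $\gamma=1$, where $\eps_n=k^{o(1)}$. Now use Lemma \ref{l:sum} and \eqref{eq:neg}. Note that $T/k=\eps_n$ for $\gamma<1$ and $T/k=I_1^2\eps_n$ for $\gamma=1$.

\emph{The case $\gamma>1$.} Let $f\ge0$ be bounded and continuous, and vanish on $(-\infty,y]$ for some $y>0$. Since $kp^\circ(yT)\to0$, we may replace $Y_i$ by $Y_i'$ in $E\exp\{-\sum_if(Y_i/T)\}$. The expectation then factorizes with an error $O(k\alpha(\ell))$. By Lemma \ref{l:tail}.3, the points $Y_i/T$ therefore converge on $(0,\infty]$ to the Poisson process with mean measure $\nu(y,\infty)=(\gamma y)^{-1/\gamma}$. Its points are $\Gamma_j^{-\gamma}/\gamma$.

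With $N(y)=k\hat p(yT)$,
\[
\frac{kL_1^+}T=\int_0^\infty N,\qquad\frac{k(k-1)L_2^+}T=\int_0^\infty N(N-1).
\]
The integrals over $(y_0,\infty)$ converge jointly, by the continuous mapping theorem. For $y_0\le1$, \eqref{eq:dom} gives $E\int_0^{y_0}N\le cy_0^{1-1/\gamma-\delta}$. If $\gamma>2$, monotonicity of $N$ also gives
\[
E\Bigl(\int_0^{y_0}N^2\Bigr)^{1/2}\le\sum_{j\ge1}(2^{-j}y_0)^{1/2}EN(2^{-j}y_0)\le c\,y_0^{1/2-1/\gamma-\delta}.
\]
Let $y_0\to0$. We obtain $kL_1^+/T\to^dR_1$ and, for $\gamma>2$, jointly $L_2^+/d_n\to^dR_2$. By \eqref{eq:neg}, $L_r^-=O_P(1)$, while $T/k\to\infty$.

If $\gamma<2$, then $\Delta_n\to0$. Lemma \ref{l:higher} and \eqref{eq:neg} give $L_r\to^Pe_r(\gamma)$ for $r=2,3$.

If $\gamma=2$, then $\Delta_n=o(I_2)$ by Lemma \ref{l:tail}.4. The same two results give $L_2/I_2\to^P1$ and $L_3/I_2\to^P0$.

If $\gamma>2$, then $d_n\to\infty$. Since $\pi_3(\hat p)\le\hat p\,\pi_2(\hat p)$, we have $L_3^+\le K+\hat p(K)L_2^+$ for every $K>0$. As $\hat p(K)\to^P1-G_\gamma(K)$, it follows that $L_3=o_P(d_n)$.
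\end{proof}

\begin{proof}[Proof of Theorem \ref{th:est}]
By Theorem \ref{th:mom}, $L$ lies in the range of $\Phi$ with probability tending to one. For $\gamma\le1$, so does $\mu$ for large $n$, and \eqref{eq:inv} gives $\theta_n\to\theta$.

For $\gamma<1$, apply the delta method to $\Phi^{-1}$. Differentiating \eqref{eq:inv} with respect to $x_1$ shows that the first column of $J^{-1}$ is $c_\gamma(1,u_\gamma,v_\gamma)$. Here we use $e_1(\gamma)-e_2(\gamma)=\Gamma(1-\gamma)(2^\gamma-1)/\gamma$.

For $\gamma=1$ we have $I_1^2\eps_n=w(k)/k=o(I_1)$, so $L_1/I_1\to^P1$. Hence $I_1\{2-g(\hat\gamma)\}\to^PD(1)$, and
\[
g(\hat\gamma)-g(\gamma_n)=\frac{\mu_2-\mu_3}{\mu_1-\mu_2}-\frac{L_2-L_3}{L_1-L_2}=D(1)\,\frac{L_1-\mu_1}{I_1^2}+o_P(\eps_n).
\]
Since $g'(1)=D(1)$, both claims on $\hat\gamma$ follow. The last two formulas in \eqref{eq:inv} are smooth near $\xi=1$. As $L_r-\mu_r=o_P(\eps_n)$ for $r=2,3$, they give the other two coordinates.

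For $\gamma>1$ we have $d_n=o(w(k)/k)$, so $L_2$ and $L_3$ are $o_P(L_1)$. By \eqref{eq:inv}, $\hat\gamma\to^P1$ and
\[
D(1)(1-\hat\gamma)=\frac{L_2-L_3}{L_1}\{1+o_P(1)\}.
\]
Insert Theorem \ref{th:mom}.3 here and in the last two formulas of \eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
1. Sufficiency is Theorem \ref{th:est}. Conversely, suppose that the convergence holds. Applying $\Phi$ gives $B^{-1}\sum_i(Y_i-t_n)\to^dW_1$ for constants $t_n\to e_1(\gamma)$.

We use the classical criterion for null arrays (Gnedenko and Kolmogorov, 1954, \S25). Let $\chi$ be truncation to $[-1,1]$. Suppose that sums of $k$ i.i.d.\ copies of $\zeta_n\to^P0$, minus constants $s_n$, converge to a law with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$. Then $kE\chi(\zeta_n)-s_n$ converges, and $k\Var\chi(\zeta_n)\to s^2:=\sigma^2+\int\chi^2d\nu$.

Here $\zeta_n=Y_1/B$ and $\chi(\zeta_n)=Y^*/B$, because $T=B$. So
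\[
EY^*\to e_1(\gamma),\qquad kB^{-2}\Var Y^*\to s^2 .
\]
Put $Y^K=\max(Y^*,-K)$ and $\xi=Y^K-Y^*\ge0$. As $n\to\infty$ and then $K\to\infty$, we also have $EY^K\to e_1(\gamma)$ and $kB^{-2}\Var Y^K\to s^2$. This involves the upper tail only. It follows from \eqref{eq:ui} if $\gamma<1/2$, and from \eqref{eq:potter}, Lemma \ref{l:sum} and $kB^{-2}\to0$ otherwise.

Both $Y^K$ and $-\xi$ are nondecreasing functions of $Y_1$, so their covariance is nonnegative. Since $(E\xi)^2\le P(\xi>0)E\xi^2$,
\[
\Var Y^*\ge\Var Y^K+\Var\xi\ge\Var Y^K+P(\xi=0)E\xi^2 .
\]
Therefore $E\xi\to0$ and $kB^{-2}E\xi^2\to0$ in the iterated limit. But
\[
E\xi=\int_K^BP(Y_1\le-x)\,dx,\qquad E\xi^2\ge\int_{2K}^BxP(Y_1\le-x)\,dx .
\]
This gives Condition \ref{c:low}. For the second statement, take $\theta_n'=\theta+\eps_n\mathbf b$ and compare with Theorem \ref{th:est}.

2. Sufficiency is Proposition \ref{p:low}. Recall that Condition \ref{c:low} implies $kP(Y_1\le-B)\to0$, and hence $kF(b_m-a_mk)^m\to0$.

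Suppose that $\max(-\tilde X_1,0)$ has no finite moment of positive order. Then for each $m$ there is $k\ge m$ with $kF(b_m-a_mk)^m\ge1$, since otherwise $F(-x)=O(x^{-1/m})$. The condition fails along these pairs.

Suppose that $\log k/m$ is unbounded. Take any $F$ in the domain of attraction and $x_0$ with $0<F(x_0)<1$. Choose a subsequence along which $\log k/m\to\infty$, $-k^2<x_0$ and $\sum k^{-1/m}\le F(x_0)$. Rearrange the mass on $(-\infty,x_0]$ so that each point $-k^2$ of the subsequence receives mass $k^{-1/m}$. This leaves the right tail unchanged. Eventually $b_m-a_mk\ge-k^2$ along the subsequence, so $kF(b_m-a_mk)^m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
We use the following consequences of \eqref{eq:so} (de Haan and Ferreira, 2006, Theorems 2.3.3 and 2.3.6). The convergence is locally uniform, $|A|$ is regularly varying with index $\rho$, and $a(2t)/a(t)=2^\gamma+O(A(t))$. For $\max(\gamma,0)<\eta<1$ and some $b>0$,
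\begin{equation}\label{eq:drees}
|v(z)-h_\gamma(z)|\le c|A(m)|\max(z^\eta,z^{-b})\qquad\text{whenever }mz\text{ is large enough.}
\end{equation}
If $\rho<0<\gamma$, one may take $\eta=\gamma$.

We have $|A(m)|\ge m^{\rho-1}$, and $A(m)=O(k^{-\delta})$ for some $\delta>0$. So $\log k=O(\log m)$, and Condition \ref{c:low} holds by Proposition \ref{p:low}. Moreover,
\[
\sum_{1\le2^j\le k}|A(2^jm)|=O(|A(m)|k^{\delta/2})\to0 .
\]
Hence $w(z)\sim z^\gamma$ uniformly for $1\le z\le k$, and $\eps_n\sim\eps_n^0$.

It remains to show that $\{\mu-\Phi(\theta)\}/\eps_n\to\lambda H-EW$. Let $Z$ be the minimum of $r$ independent unit Fr\'echet variables. Then $v(Z)$ is distributed as the minimum of $r$ copies of $Y_1$, and $Eh_\xi(Z)=e_r(\xi)$. The event $Z<(\log k)^{-2}$ has probability at most $re^{-\log^2k}$, which is smaller than any power of $1/k$. Off this event \eqref{eq:drees} applies, and $v(Z)>-B$. Dominated convergence gives
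\[
\mu_r=e_r(\gamma)+A(m)\{H_r+o(1)\}-\int_T^\infty p^r+o(\eps_n).
\]
By the i.i.d.\ form of Lemma \ref{l:tail}, $\int_T^\infty p=o(\eps_n)$ if $\gamma\le1/2$. If $\gamma>1/2$, then
\[
\eps_n^{-1}\int_T^\infty p=\int_1^\infty kp(yT)\,dy\to\int_1^\infty\nu(y,\infty)\,dy=ES_\gamma .
\]
For $r\ge2$, $\int_T^\infty p^r\le p(T)\int_T^\infty p=o(\eps_n)$. Theorem \ref{th:mom} and the delta method finish the proof.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:osc}]
Integration by parts gives, locally uniformly in $z$,
\[
\frac{V(tz)-V(t)}{t^\gamma}-h_\gamma(z)=\frac{z^\gamma\sin(\omega\log^2(tz))-\sin(\omega\log^2t)+o(1)}{4\omega\log t}.
\]
Under \eqref{eq:so}, the left side would be $s_1(t)h_\gamma+s_2(t)\{f+o(1)\}$ uniformly on $[1,2]$, with $f$ fixed, continuous and not a multiple of $h_\gamma$. Then $s_1$ and $s_2$ would be $O(1/\log t)$, and the numerator would be asymptotically equicontinuous in $z$. It is not.

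Let $\phi(t)=EV(tZ)$ with $Z$ unit Fr\'echet, so that $\phi(rm)=EM_{rm}$. Then
\[
t^{1-\gamma}\phi'(t)=\Gamma(1-\gamma)+\frac12\operatorname{Re}\int_0^\infty y^{-\gamma}e^{i\omega\log^2(t/y)}e^{-y}\,dy .
\]
Rotate the path to $y=se^{-i\pi/4}$. There the middle factor has modulus $(s/t)^{\pi\omega/2}$, so the integral is $O(t^{-\pi\omega/2})$. Hence
\[
\frac{\phi(3m)-\phi(m)}{\phi(2m)-\phi(m)}=g(\gamma)+O(m^{-\pi\omega/2}).
\]
Case 3 of Proposition \ref{p:low} applies, and its proof gives $P(Y_1\le-x)\le cx^{-3}$ for $x\ge1$. With Lemma \ref{l:tail}.2, this shows that truncation changes $\mu$ by $o(k^{-1/2})$. So $\gamma_n-\gamma=O(m^{-\pi\omega/2})+o(k^{-1/2})$, and Theorem \ref{th:est} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quant}]
Put $\zeta=b_m/a_m-1/\gamma$, which tends to zero. By \eqref{eq:drees} with $\eta=\gamma$, and by Theorem \ref{th:second},
\[
x_n/a_m=z_n^\gamma\{1/\gamma+\zeta z_n^{-\gamma}+O(\eps_n)\},\qquad
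\hat x_n/a_m=z_n^{\hat\gamma}\{1/\gamma+\zeta z_n^{-\hat\gamma}+O_P(\eps_n)\}.
\]
Also $|z_n^{-\hat\gamma}-z_n^{-\gamma}|\le|\hat\gamma-\gamma|\,z_n^{-\min(\hat\gamma,\gamma)}\log z_n=O_P(\eps_n)$. Therefore $\log(\hat x_n/x_n)=(\hat\gamma-\gamma)\log z_n+O_P(\eps_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pot}]
The inequality $\kappa>1$ is proved in the Appendix.

1. As $\gamma\uparrow1/2$,
\[
\Var W_1=\frac{\Gamma(1-2\gamma)-\Gamma(1-\gamma)^2}{\gamma^2}\sim\frac4{1-2\gamma}.
\]
The variances of $W_2$ and $W_3$ stay bounded, by Minkowski's inequality, and $J$ is continuous in $\gamma$. So $\sigma^2_{\rm BM}\sim4c_{1/2}^2/(1-2\gamma)$. On the other hand $\sigma^2_{\rm POT}\sim4(3/8)^2/(1-2\gamma)$, and $\kappa(1/2)=c_{1/2}/(3/8)$.

2. Let $N_i(x)$ count the observations of block $i$ that exceed $b_m+a_mx$. Put $\hat q=k^{-1}\sum_iN_i$ and $q=E\hat q$. Then $\Var\hat q\le q/k$ and $q(x)\to(1+\gamma x)^{-1/\gamma}$. For $x\ge-1/2$ we have $q\le-\log(1-p)\le cp$. So $q$ has a bounded integrable majorant there, by Lemma \ref{l:tail}.

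With $\hat u=(\tilde X_{n-k,n}-b_m)/a_m$,
\[
P_n/a_m=\int_{\hat u}^\infty\hat q,\qquad 2Q_n/a_m=\int_{\hat u}^\infty\hat q\,(\hat q-1/k).
\]
Write $\tilde X_{n-k,n}=V(Z_{n-k,n})$ with a unit Fr\'echet order statistic. Then $Z_{n-k,n}=m'\{1+O_P(k^{-1/2})\}$, where $m'=-1/\log(1-1/m)\sim m$. By local uniformity in \eqref{eq:so}, $\hat u=u_n+o_P(\eps_n)$ with $u_n=h_\gamma(m'/m)\to0$. So we may replace $\hat u$ by $u_n$ in both integrals, with an error $o_P(\eps_n)$. The bound on $\Var\hat q$ then gives
\[
\frac{2Q_n}{a_m}=\int_{u_n}^\infty q^2+o_P(\eps_n),\qquad
\frac{P_n}{a_m}=\int_{u_n}^\infty q+\int_0^\infty(\hat q-q)+o_P(\eps_n).
\]
The two deterministic integrals tend to $1/(2-\gamma)$ and $1/(1-\gamma)$.

The difference $\int_0^\infty\hat q-L_1^+$ is the average of the i.i.d.\ variables $\int_0^\infty\max(N_i-1,0)$. Since $E\max(N_i-1,0)^2\le EN_i(N_i-1)\le q^2$, their $L^2$ norm is at most $\int_0^\infty q=O(1)$. So this difference is within $O_P(k^{-1/2})$ of its mean. Together with \eqref{eq:neg}, this yields
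\[
P_n/a_m=s_n+(L_1-\mu_1)+o_P(\eps_n)
\]
for constants $s_n\to1/(1-\gamma)$. The delta method gives
\[
\hat\gamma^{\rm POT}-\gamma_n'=(1-\gamma)^2(2-\gamma)(L_1-\mu_1)+o_P(\eps_n).
\]
Compare this with $\hat\gamma-\gamma_n=c_\gamma(L_1-\mu_1)+o_P(\eps_n)$.
\end{proof}

\section*{Appendix: The constant $\kappa(\gamma)$}

Let $\delta=1-\gamma\in(0,1/2]$. Since $g(1)=2$,
\[
\kappa(\gamma)=\frac\gamma{2^\gamma-1}\cdot\frac1{\Gamma(2+\delta)}\cdot\frac1\delta\int_0^\delta\frac{g'(\gamma+s)}{g'(\gamma)}\,ds .
\]
We bound the three factors from below.

The function $\log\{(2^x-1)/x\}=\log\int_0^{\log2}e^{xs}ds$ is convex and vanishes at $x=1$. Its derivative at $1/2$ is $\log2/(1-2^{-1/2})-2>0.366$. So the first factor is at least $e^{0.366\delta}$.

By convexity, $\log\Gamma(2+\delta)\le2\delta\log\Gamma(5/2)<0.570\,\delta$. So the second factor is at least $e^{-0.570\delta}$.

Let $s_j=\frac12\log j$ and
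\[
\psi(x)=g'(x)/g(x)=s_3\{1+\coth(s_3x)\}-s_2\{1+\coth(s_2x)\}.
\]
For $0<y\le1$, the alternating series of $y^2/\sinh^2y$ gives $1-y^2/3\le y^2/\sinh^2y\le1-y^2/3+y^4/15$. Hence, on $(0,1]$,
\[
\psi'(x)=\frac{s_2^2}{\sinh^2(s_2x)}-\frac{s_3^2}{\sinh^2(s_3x)}\ge\frac{s_3^2-s_2^2}3-\frac{s_3^4}{15}>0.054 .
\]
Also $\psi(1/2)>0.232$ and $\psi(1)<0.262$. Therefore $(\log g')'=\psi+\psi'/\psi>0.438$ on $[1/2,1]$. By Jensen's inequality the third factor is at least $e^{0.219\delta}$.

Altogether $\kappa(\gamma)\ge e^{0.015\delta}>1$. Direct evaluation gives $\kappa(1/2)\approx1.027$.

\end{document}
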